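\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\cA{\mathcal A}
\DeclareMathOperator{\vol}{vol}

\title{One contact structure can support many Anosov flows on a hyperbolic $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Anosov flow on a $3$-manifold is supported by a positive and a negative contact structure, and one would like to know how much of the flow they remember. On a closed hyperbolic $3$-manifold, Bowden and Colin proved that the two together determine the flow. In this paper, we show that one of them is not enough. There are hyperbolic rational homology spheres of uniformly bounded volume on which a single contact structure supports arbitrarily many Anosov flows, no two of which are orbit equivalent.
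\end{abstract}

\maketitle

\section{Introduction}

Contact geometry entered the study of $3$-dimensional Anosov flows through an observation of Mitsumatsu \cite{Mit} and of Eliashberg and Thurston \cite{ET}: such a flow directs the transverse intersection of a positive contact structure $\xi_+$ and a negative one $\xi_-$. We say that each of the two \emph{supports} the flow. The problem then arises of deciding which contact data determine the flow. The following is known.
\begin{itemize}
\item Anosov Reeb flows: Barthelm\'e, Bowden, and Mann \cite{BM} showed that, within this class, a flow is determined by the contact structure of which it is a Reeb flow.
\item General Anosov flows: Bowden and Massoni \cite{BoMas} showed that the pair $(\xi_+,\xi_-)$ is, up to deformation, an invariant of orbit equivalence.
\item Closed hyperbolic $3$-manifolds: Bowden and Colin \cite{BC} showed that the isotopy classes of $\xi_+$ and $\xi_-$ together determine the flow. By the finiteness theorem of Colin, Giroux, and Honda \cite{CGH}, such a manifold therefore carries only finitely many Anosov flows.
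\end{itemize}

The first result uses one contact structure and the last uses two. This leaves the question of whether, on a closed hyperbolic $3$-manifold, $\xi_+$ alone determines the flow. Failing that, one can ask whether it does so together with the homotopy class of the flow among nonsingular vector fields tangent to $\xi_+$. A negative answer requires several flows on one manifold, and large families of these have been built in three settings:
\begin{itemize}
\item Toroidal manifolds: See B\'eguin, Bonatti, and Yu \cite{BBY}.
\item $\RR$-covered flows on hyperbolic manifolds: See Bowden and Mann \cite{BoM}.
\item Non-$\RR$-covered flows on hyperbolic manifolds: See B\'eguin and Yu \cite{BY}.
\end{itemize}
As far as we know, no two inequivalent flows on a hyperbolic manifold have been shown to share a supporting contact structure. In this paper, we answer both forms of the question in the negative, and we show that the failure is unbounded.

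Our examples are Dehn fillings of one manifold. Let $F=(\CC/\ZZ[i])\setminus\{0\}$ carry its complete conformal hyperbolic metric, and identify the unit tangent bundle $T^1F$ with $F\times S^1$ by the Euclidean argument. Let $u$ be the closed geodesic that goes twice around $F$ in the positive horizontal direction, passing once above and once below the puncture, and let $v=iu$. Let $E$ be the complement in $T^1F$ of the two corresponding closed orbits. We define $M(p,q)$ by filling the three ends of $E$ along
\begin{itemize}
\item the slope $\mu+q\lambda$ at each of the two orbits, where $\mu$ is the positive meridian and $\lambda$ is the lift of a parallel of the geodesic, and
\item the slope $p\,\partial+\mathfrak f$ at the puncture, where $\partial$ is a counterclockwise loop around the puncture in $F\times\{1\}$ and $\mathfrak f$ is the fibre.
\end{itemize}
For a flow $X$ and a free homotopy class $g$, write $\nu(X,g)$ for the number of closed orbits of $X$ that have a multiple in the class $g$ or $g^{-1}$. Our main result is as follows.

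\begin{theorem}\label{thm:main}
There are constants $p_0$ and $C$ with the following property. For all integers $p,q\ge p_0$, the manifold $M=M(p,q)$ is a hyperbolic rational homology sphere of volume less than $\vol(E)$. It carries a positive contact structure $\xi$, a free homotopy class $g$, and Anosov flows $X_1,\dots,X_{p-2}$ with orientable stable and unstable bundles, such that $\xi$ supports every $X_n$ and
\[\nu(X_n,g)=2n+1.\]
No two of these flows are orbit equivalent by a map homotopic to the identity, and they fall into at least $(p-2)/C$ orbit equivalence classes. None of them is $\RR$-covered.
\end{theorem}

Reversing the orientation gives the same statement for negative contact structures. Hence neither half of the pair can be dropped from the theorem of Bowden and Colin. We also obtain the following.

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, the following hold.
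\begin{enumerate}[(1)]
\item The $X_n$ are homotopic through nonsingular vector fields tangent to $\xi$.
\item The negative contact structures supporting the $X_n$ are pairwise non-isotopic.
\item The weak stable foliations of the $X_n$ are pairwise non-isotopic, and each is a $C^0$-limit of contact structures isotopic to $\xi$.
\end{enumerate}
\end{corollary}

We start from a fibrewise cover of high degree of a geodesic flow and perform Goodman surgery \cite{Goo} on two closed orbits $A$ and $B$. Rotation along the fibres preserves the positive contact structure. We can therefore slide $B$ through many sheets of the cover, keeping $A$ fixed, without changing the contact manifold that the surgery produces. The flow does change: a string of freely homotopic closed orbits lies between $A$ and $B$, and it grows as $B$ slides. The main work is to prove that the surgery adds no further orbits to this string, which we do by a computation of linking numbers.

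Several ingredients have earlier sources. Surgery on isotopic orbits in fibrewise covers is the device of Bowden and Mann \cite{BoM}, and B\'eguin and Yu \cite{BY} also separate flows by configurations of freely homotopic orbits. Salmoiraghi \cite{Sal} studied Goodman surgery in terms of the supporting contact structures. The transverse pair of pants that we use is of the kind introduced by Fried \cite{Fri}. Our linking argument follows Asaoka, Bonatti, and Marty \cite{ABM}, and the effect of the sign of a surgery on the $\RR$-covered property was analyzed by Bonatti and Iakovoglou \cite{BI}.

{\bf Organization of the paper.} Section~\ref{sec:prelim} collects background on Anosov flows, Birkhoff annuli, and hyperbolic geometry. In Section~\ref{sec:surgery}, we construct the flows, identify their positive contact structures, and build the cohomology class that controls their closed orbits. Section~\ref{sec:proof} contains the count of orbits and the proof of the main theorem.

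\section{Preliminaries}\label{sec:prelim}

\subsection{Anosov flows and contact structures}
Throughout, $X$ is a smooth nonsingular vector field on a closed oriented $3$-manifold $M$, and we identify $X$ with its flow. An orbit equivalence is a homeomorphism taking orbits to orbits; it is allowed to reverse their direction.

\begin{definition}
A \emph{supporting pair} for $X$ consists of a positive and a negative contact structure that are transverse and both contain $X$. A \emph{Lyapunov form} for $X$ is a smooth field $Q$ of quadratic forms of signature $(1,1)$ on $TM/\langle X\rangle$ such that $\mathcal L_XQ$ is positive definite.
\end{definition}

\begin{theorem}[Lewowicz \cite{Lew}, Wojtkowski \cite{Woj}]\label{thm:lyap}
If $X$ has a Lyapunov form, then $X$ is Anosov.
\end{theorem}

\begin{lemma}\label{lem:null}
The two null plane fields of a Lyapunov form are a supporting pair. Both are transverse to the weak stable and weak unstable bundles.
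\end{lemma}

\begin{proof}
Locally write $Q=yz$, where $y$ and $z$ are $1$-forms vanishing on $X$. Put $\mathcal L_Xy=c_1y+c_2z$ and $\mathcal L_Xz=c_3y+c_4z$. Then
\[\mathcal L_XQ=c_3y^2+(c_1+c_4)yz+c_2z^2,\]
so $c_2,c_3>0$. Contracting $y\wedge dy$ and $z\wedge dz$ with $X$ gives $-c_2\,y\wedge z$ and $c_3\,y\wedge z$. Thus $\ker y$ and $\ker z$ are contact structures of opposite signs, and the sign tells them apart globally. Finally, $Q$ increases strictly along the linearized flow, so it is positive on the unstable bundle and negative on the stable bundle.
\end{proof}

The next result is used only in Corollary~\ref{cor:main}(2).

\begin{theorem}[Bowden and Colin \cite{BC}]\label{thm:BC}
Consider two Anosov flows with orientable stable and unstable bundles on a closed hyperbolic $3$-manifold. If their positive supporting contact structures are isotopic, and so are their negative ones, then the flows are orbit equivalent by a map isotopic to the identity.
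\end{theorem}

\subsection{Birkhoff annuli}
Closed orbits are oriented by the flow, and surfaces transverse to the flow are cooriented by it. The \emph{positive meridian} of a closed orbit is the oriented boundary of a small transverse disk. A \emph{periodic loop} is a closed orbit traversed a positive number of times.

If a $2$-chain $S$ has boundary $\sum m_i\gamma_i$ for distinct closed orbits $\gamma_i$, then intersection with $S$ defines a class in $H^1(M\setminus\bigcup\gamma_i;\ZZ)$. Its value on the positive meridian of $\gamma_i$ is $m_i$.

\begin{definition}
A \emph{Birkhoff annulus} of sign $\epsilon=\pm1$ is a map of a compact annulus into $M$ whose interior is immersed transversely to $X$ and whose oriented boundary is $\epsilon(\gamma+\gamma')$ for two periodic loops $\gamma$ and $\gamma'$.
\end{definition}

Such an annulus is a free homotopy from $\gamma'$ to $\gamma^{-1}$. The following converse combines two results: freely homotopic orbits are joined by a chain of lozenges, and a periodic lozenge is the trace of an immersed Birkhoff annulus.

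\begin{theorem}[Fenley \cite{Fen95}, Barbot \cite{Bar}]\label{thm:chain}
Let $X$ be Anosov with orientable stable and unstable bundles. Suppose $\gamma$ and $\gamma'$ are periodic loops, with $\gamma'$ freely homotopic to $\gamma^{\pm1}$. Then there are periodic loops $\gamma=\gamma_0,\dots,\gamma_m=\gamma'$, with $m\geq0$, such that each two consecutive ones bound a Birkhoff annulus.
\end{theorem}

We will restrict Birkhoff annuli by means of the following lemma; compare \cite{ABM}.

\begin{lemma}\label{lem:link}
Let $K$ be a finite union of closed orbits, and let $\omega\in H^1(M\setminus K;\ZZ)$ be nonnegative on every closed orbit outside $K$. Let $\cA$ be a Birkhoff annulus of sign $\epsilon$ whose boundary loops $\gamma,\gamma'$ lie outside $K$. Suppose that $\epsilon\,\omega(\mu)<0$ for the positive meridian $\mu$ of each component of $K$. Then $\cA$ misses $K$, and $\omega(\gamma)=\omega(\gamma')=0$.
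\end{lemma}

\begin{proof}
Finitely many points $x$ of the annulus map to $K$, and a small circle around each maps to a positive meridian $\mu_x$. Hence $\epsilon(\gamma+\gamma')=\sum_x\mu_x$ in $H_1(M\setminus K)$, so
\[\omega(\gamma)+\omega(\gamma')=\sum_x\epsilon\,\omega(\mu_x).\]
Both terms on the left are nonnegative, and every term on the right is negative.
\end{proof}

\subsection{Geodesic flows}\label{sec:geodesic}
Let $N$ be a fibrewise cover of the unit tangent bundle of a closed oriented hyperbolic $2$-orbifold, oriented by base and then fibre. Let $X$ be the lifted geodesic vector field, and let $\sigma_t$ be rotation of the fibres by the angle $t$. Let $\psi$ be the connection form. Let $\eta$ be the $1$-form that, at a unit vector $w$, measures the component of the projection to the base along the left normal of $w$.

For a closed orbit $c$ of period $\ell$, Fermi coordinates give a covering map
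\[\widehat N_c=(\RR/\ell\ZZ)_s\times\RR_r\times\RR_\varphi\longrightarrow N\]
that takes $\{r=\varphi=0\}$ to $c$. Here $r$ is the signed distance to the left of the geodesic and $\varphi$ is the angle from $\partial_s$. In these coordinates,
\begin{gather*}
X=\frac{\cos\varphi}{\cosh r}\,\partial_s+\sin\varphi\,\partial_r+\tanh r\cos\varphi\,\partial_\varphi,\\
\psi=d\varphi-\sinh r\,ds,\qquad \eta=\cos\varphi\,dr-\sin\varphi\cosh r\,ds.
\end{gather*}
We record three consequences.

First, $\mathcal L_X\psi=\eta$ and $\mathcal L_X\eta=\psi$. So $Q=\psi\eta$ is a Lyapunov form. Its positive null plane field is $\ker\psi$, and $\sigma_t$ is the Reeb flow of $\psi$.

Second, the Clairaut function $I=\cosh r\cos\varphi$ is constant along orbits in $\widehat N_c$.

Third, near $c$ the flow crosses $\{\varphi=0\}$ counterclockwise and $\{r=0\}$ clockwise in the $(r,\varphi)$-plane. Thus each half of $\{\varphi=0\}$ has $c$ in its boundary with multiplicity $+1$, and each half of $\{r=0\}$ has it with multiplicity $-1$. In particular, the \emph{vertical annulus}
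\[[c,\sigma_\pi(c)]=\bigcup_{0\le t\le\pi}\sigma_t(c)\]
is a Birkhoff annulus of sign $-1$.

\subsection{Input from hyperbolic geometry}
The following theorem is due to Foulon and Hasselblatt, with an argument of Calegari, in the case of one geodesic.

\begin{theorem}[Foulon and Hasselblatt \cite{FH}, Cremaschi and Rodr\'iguez-Migueles \cite{CRM}]\label{thm:filling}
On an oriented hyperbolic surface of finite area, take finitely many primitive closed geodesics with distinct images, and orient each. Suppose that their complement consists of disks and once-punctured disks. Then the complement of the corresponding orbits in the unit tangent bundle is hyperbolic of finite volume.
\end{theorem}

We also use two classical facts. By Thurston's Dehn surgery theorem \cite{Thu}, once finitely many slopes are excluded on each cusp, all Dehn fillings of a finite-volume hyperbolic $3$-manifold are hyperbolic and have smaller volume. By Mostow rigidity and the lower bound $v_0>0$ on the volumes of hyperbolic $3$-orbifolds \cite{KM}, a closed hyperbolic $3$-manifold $M$ has at most $\vol(M)/v_0$ homotopy classes of self-homeomorphisms.

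\begin{theorem}[Fenley \cite{Fen94}]\label{thm:Rcov}
For an $\RR$-covered Anosov flow with orientable stable and unstable bundles on a closed hyperbolic $3$-manifold, every closed orbit is freely homotopic to infinitely many others.
\end{theorem}

\section{Surgeries on a geodesic flow}\label{sec:surgery}

Fix integers $p\ge3$ and $q\ge2$, and put $k=p-1$.

\subsection{A fibrewise cover and its closed orbits}\label{sec:cover}
Let $\Sigma$ be the torus $\CC/\ZZ[i]$, with coordinate $z=x+iy$, given a cone point of order $p$ at $0$ and its conformal hyperbolic metric. Over $F$, the unit tangent bundle is $F\times\RR/2\pi\ZZ$. We call the second coordinate $\theta$, which is the Euclidean argument, the \emph{height}.

In an orbifold chart $z=w^p$, a meridian of the exceptional fibre is a small circle in the $w$-plane with a constant direction. Along it, $z$ winds $p$ times around $0$ and $\theta$ increases by $2\pi k$. Hence the cover $F\times\RR/2\pi k\ZZ$ extends to an unbranched fibrewise cover $N\to T^1\Sigma$. The manifold $N$ is the Dehn filling of $F\times\RR/2\pi k\ZZ$ along $p\,\partial+\mathfrak f$. We use the notation of Section~\ref{sec:geodesic} on $N$. The maps $\sigma_{2\pi}$ and $\iota(z,\theta)=(iz,\theta+\pi/2)$ preserve $X$, $\psi$, and $\eta$.

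The reflections $z\mapsto\pm\bar z$ are isometries of $\Sigma$. Their fixed sets cut $\Sigma$ into four congruent quadrilaterals, each with three right angles and the angle $\pi/(2p)$ at $0$. Two of the fixed circles are the closed geodesics
\[a=\{y=\tfrac12\},\qquad b=\{x=\tfrac12\},\]
oriented by $x$ and $y$ respectively. Put $P_1=1/2\in b$ and $P_2=i/2\in a$.

In each quadrilateral, the diagonal $P_1P_2$ cuts off an isosceles triangle with apex $0$ and base angle $\beta<\pi/2$. All angles of this triangle are acute. So its altitudes from $P_1$ and $P_2$ lie inside it and cross once. Each starts at an angle $\alpha$ to the side leading to $0$, where
\[0<\alpha<\beta<\pi/2.\]
These segments assemble into three more closed geodesics.
\begin{itemize}
\item The four altitudes from $P_1$ form a geodesic $u$ of class $(2,0)$. It leaves $P_1$ in the direction $\alpha$, passes above the cone point, returns to $P_1$ in the direction $-\alpha$, passes below the cone point, and closes up. It misses $a$ and meets $b$ only at $P_1$.
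\item The four altitudes from $P_2$ form the geodesic $v=iu$. It meets $u$ in four points.
\item Two of the diagonals form a simple geodesic $d$ of class $(1,1)$. It meets $u\cup b$ only at $P_1$, where its direction is $\beta$. It meets $v\cup a$ only at $P_2$, where its direction is $\pi/2-\beta$.
\end{itemize}

Let $a_0$ be the orbit $a\times\{0\}$. The component of $\Sigma\setminus u$ containing $a$ is an annulus. Let $R$ be the closure of its annular lift to the $(s,r)$-cylinder of $\widehat N_{a_0}$. Then $R$ is bounded by the two loops of $u$, each with a corner at $P_1$. The \emph{lower loop}, where $r<0$, is the one that starts in the direction $\alpha$. The vector $\partial_s$ is horizontal along $a$ and along $b\cap R$, so $\varphi=\theta$ above these curves.

\begin{lemma}\label{lem:heights}
There are closed orbits $A$ and $d_0$ that cover $u$ and $d$ once, along which $\theta$ lifts to a real-valued function, with the following properties.
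\begin{enumerate}[(1)]
\item The orbit $A$ passes over $P_1$ at the heights $\pm\alpha$.
\item The orbit $d_0$ passes over $P_1$ at height $\beta$ and over $P_2$ at height $\pi/2-\beta$.
\item Over each point of $u\cap v$, the height of $\iota(A)$ exceeds that of $A$ by a number in $(0,2\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $R\times\RR\subset\widehat N_{a_0}$. Lift the lower loop to an orbit segment starting at $\varphi=\alpha$. Since $I$ is a positive constant on it, we have $|\varphi|<\pi/2$ throughout, so the segment ends at $\varphi=-\alpha$. Likewise the upper loop lifts to a segment from $-\alpha$ to $\alpha$. Together they form $A$, proving (1). On each loop $\varphi$ vanishes at a point with $r\neq0$, so $I>1$.

The geodesic $d$ runs across $R$ from corner to corner. Lift it through $\varphi=\pi/2-\beta$ over $P_2$. Then $0<I<1$, so $0<\varphi<\pi/2$ throughout. This proves (2).

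Each point of $u\cap v$ is joined to $P_2$ by an arc of $v$ in $R$. The orbit $\iota(A)$ has $\varphi=\pi/2\pm\alpha$ over $P_2$, so $|I|<1$ and $0<\varphi<\pi$ along this arc. Comparing the values of $I$ at the crossing gives $|\varphi_A|<\varphi_{\iota(A)}<\pi$, which proves (3).
\end{proof}

For $0\le n\le k-1$ and $j\in\ZZ/2k$, define
\[B_n=\sigma_{2\pi n}\iota(A),\qquad a_j=\sigma_{j\pi}(a_0),\qquad b_j=\iota(a_j),\qquad d_j=\sigma_{j\pi}(d_0),\]
and put $L_n=A\cup B_n$.

\begin{corollary}\label{cor:pattern}
The following hold.
\begin{enumerate}[(1)]
\item The annulus $[d_j,d_{j+1}]$ meets $L_n$ if and only if $j\in\{-1,2n\}$.
\item The orbit $d_j$ crosses both $[b_{j-1},b_j]$ and $[a_j,a_{j+1}]$. The first of these annuli meets $L_n$ only if $j=0$, and the second only if $j=2n$.
\item The curve $\sigma_t(B_0)$ misses $A\cup d_0$ for $0\le t\le2\pi(k-1)$.
\end{enumerate}
\end{corollary}

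\begin{proof}
Over $P_1$, the orbits $A$, $d_j$, and $b_j$ have heights $\pm\alpha$, $\beta+j\pi$, and $\pi/2+j\pi$. Over $P_2$, the orbits $B_n$, $d_j$, and $a_j$ have heights $\pi/2\pm\alpha+2\pi n$, $\pi/2-\beta+j\pi$, and $j\pi$. All three statements follow from this, the inequalities $0<\alpha<\beta<\pi/2$, and Lemma~\ref{lem:heights}(3).
\end{proof}

\subsection{The surgery}
Let $\ell$ be the period of $A$. Choose Fermi coordinates along $A$ and transport them to each $B_n$ by $\sigma_{2\pi n}\iota$. For $c\in\{A,B_0,\dots,B_{k-1}\}$ and small $\rho>0$, put
\[U_c=\{|r|,|\varphi|\le2\rho\},\qquad W_c=\{\varphi=0,\ 0<r<\rho\}.\]
The annulus $W_c$ is transverse to $X$. We call its circles $r=\mathrm{const}$, oriented by $s$, \emph{latitudes}. They represent the longitude $\lambda$.

We will impose finitely many smallness conditions on $\rho$. To begin with, we require that the $U_c$ be disjoint embedded solid tori missing all $a_j$, $b_j$, and $d_j$. We also require that $U_c$ miss each vertical annulus of Corollary~\ref{cor:pattern} that $c$ misses.

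Choose a smooth nonincreasing function $f$ on $(0,\rho)$ that equals $q\ell$ for $r\le\rho/3$ and $0$ for $r\ge2\rho/3$. The map $G(s,r)=(s+f(r),r)$ is a compactly supported diffeomorphism of $W_c$. Cut $N$ along $W_A$ and $W_{B_n}$, and reglue so that an orbit arriving at $w$ continues from $G(w)$. Flow boxes make the result a smooth manifold $M_n$, on which $X$ induces a smooth vector field $Y_n$. Closed orbits of $X$ that miss the two annuli, including $A$ and $B_n$, are closed orbits of $Y_n$, and we keep their names.

\begin{lemma}\label{lem:h}
There is a homeomorphism $h\colon M_n\setminus L_n\to N\setminus L_n$, equal to the identity outside $U_A\cup U_{B_n}$, with the following property. Let $\gamma$ be a loop that crosses $W_A\cup W_{B_n}$ finitely often, always in the direction of the flow. Let $\bar\gamma$ be the loop in $N$ obtained by inserting, at each crossing $(s,r)$, the forward latitude arc of $s$-length $f(r)$. Then $h(\gamma)$ is homotopic to $\bar\gamma$ by a homotopy supported in $(U_A\cup U_{B_n})\setminus L_n$.

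In particular, $h$ takes the positive meridian of each component of $L_n$ to $\mu+q\lambda$.
\end{lemma}

\begin{proof}
On the wedge $\{0\le\varphi\le r,\ 0<r<\rho\}$ of each solid torus, set
\[h(s,r,\varphi)=\bigl(s-(1-\varphi/r)f(r),\,r,\,\varphi\bigr),\]
and let $h$ be the identity elsewhere. This undoes $G$ on the outgoing side of $W_c$ and is the identity on the other two sides of the wedge. So $h$ is a homeomorphism. For the homotopy, replace $f$ by $\tau f$ in the formula, let $\tau$ go from $1$ to $0$, and bridge the gaps that open up by latitude arcs. A small positive meridian crosses $W_c$ once, in the direction of the flow, at a point where $f=q\ell$. This gives the last statement.
\end{proof}

\begin{lemma}\label{lem:anosov}
The vector field $Y_n$ has a Lyapunov form $Q_n$. It equals $Q$ outside the two surgered solid tori, and inside them it is given in Fermi coordinates by a formula independent of $n$. The flow $Y_n$ is Anosov, with orientable stable and unstable bundles.
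\end{lemma}

\begin{proof}
Let $W'\subset W_c$ be the compact annulus $\rho/4\le r\le3\rho/4$. In a flow box for $X$ around $W'$, with time coordinate $t$, the form $Q$ is a family $Q_t^-$ of quadratic forms on $TW'$. Put $Q_t^+=G^*Q_t^-$. In the corresponding flow box for $Y_n$, the form $Q$ appears as $Q_t^-$ for $t<0$ and as $Q_t^+$ for $t>0$. The two families agree near $\partial W'$. Moreover,
\[Q_0^-=-\sinh r\,ds\,dr,\qquad Q_0^+-Q_0^-=-f'(r)\sinh r\,dr^2\ge0.\]
Fix a metric on $W'$. There are constants $c_1,c_2>0$ such that, for small $t\ge0$,
\[\partial_tQ_t^\pm\ge c_1|\cdot|^2,\qquad Q_t^+-Q_t^-\ge-c_2t\,|\cdot|^2.\]

Let $\tau>0$ be small. Since $\int_0^\tau dt/t$ diverges, there is a smooth nondecreasing function $\chi$ with $\chi=0$ for $t\le0$, $\chi=1$ for $t\ge\tau$, and $t\chi'(t)<c_1/c_2$. In the flow box, define
\[Q_n=(1-\chi)Q_t^-+\chi Q_t^+.\]
Then $\partial_tQ_n\ge(c_1-c_2t\chi')|\cdot|^2$ is positive definite. For every $e\in[0,1]$, the form
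\[(1-e)Q_0^-+eQ_0^+=-\sinh r\,(ds+ef'\,dr)\,dr\]
has signature $(1,1)$. Hence so does $Q_n$ when $\tau$ is small. Using the same $\chi$ for every $c$, and setting $Q_n=Q$ elsewhere, we obtain the required form. Theorem~\ref{thm:lyap} shows that $Y_n$ is Anosov.

The unstable line lies in the positive cone of $Q_n$. Outside the surgered solid tori, it is therefore oriented by the condition $\psi,\eta>0$. The complement of the solid tori carries all of $\pi_1(M_n)$, so the unstable bundle is orientable. Since $M_n$ is oriented, the stable bundle is orientable too.
\end{proof}

\subsection{Comparing the contact structures}
Let $\xi_n$ be the positive null plane field of $Q_n$. By Lemma~\ref{lem:null}, it supports $Y_n$.

\begin{prop}\label{prop:same}
If $\rho$ is small enough, then for each $0\le n\le k-1$ there is a contactomorphism $\Phi_n\colon(M_0,\xi_0)\to(M_n,\xi_n)$ that is the identity on $d_0$.
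\end{prop}

\begin{proof}
By Corollary~\ref{cor:pattern}(3), the compact set $Z=\bigcup_{0\le t\le2\pi(k-1)}\sigma_t(B_0)$ misses $A\cup d_0$. Choose a function on $N$ that equals $1$ near $Z$ and $0$ near $A\cup d_0$. Let $\Psi_t$ be the contact flow of $\ker\psi$ with this Hamiltonian. Its generator is the Reeb field of $\psi$ near $Z$ and vanishes near $A\cup d_0$.

For small $\rho$, the map $\Psi_{2\pi n}$ is thus the identity on a neighborhood of $U_A\cup d_0$, and it equals $\sigma_{2\pi n}$ on a neighborhood of $U_{B_0}$. On both solid tori it is the identity in Fermi coordinates. So it induces a diffeomorphism $\Phi_n\colon M_0\to M_n$.

On the surgered solid tori, $\Phi_n$ preserves orientation and takes $Q_0$ to $Q_n$, hence $\xi_0$ to $\xi_n$. Outside them, both contact structures equal $\ker\psi$, which $\Psi_{2\pi n}$ preserves.
\end{proof}

\subsection{A transverse pair of pants}
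We now construct the class to which Lemma~\ref{lem:link} will be applied.

\begin{lemma}\label{lem:pants}
There is a $2$-chain $S$ in $N$, made of finitely many smooth pieces whose interiors are transverse to $X$ and cooriented by $X$, with the following properties.
\begin{enumerate}[(1)]
\item Its boundary is $\partial S=2a_0-A$.
\item It misses every orbit that lies over $v$, in either direction.
\item Suppose $\rho$ is small. Then each latitude of $W_A$ meets $S$ exactly once, transversely and positively, in the interior of a piece. Moreover, each orbit of $X$ starting on $W_A$ crosses the interior of a piece within time $2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $(s,r,\varphi)$ are the coordinates of $\widehat N_{a_0}$. Let $\varphi_A$ be the angle of $A$ along $\partial R$. By the formula for $X$, it has nonzero derivative. It decreases from $\alpha$ to $-\alpha$ along the lower loop and increases from $-\alpha$ to $\alpha$ along the upper loop. Let $S$ be the image in $N$ of the following pieces:
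\begin{itemize}
\item the two horizontal annuli $(R\cap\{\pm r\ge0\})\times\{0\}$, and
\item the four vertical triangles that make up $\{(w,\varphi):w\in\partial R,\ \varphi\text{ lies between }0\text{ and }\varphi_A(w)\}$.
\end{itemize}
The horizontal pieces are transverse to $X$ away from $a_0$, since $X\varphi=\tanh r$ on them. The vertical pieces are transverse to $X$ away from $A$, since there they consist of directions transverse to $u$. We coorient all of them by $X$.

(1) First consider an edge in $\partial R\times\{0\}$, say over the part of the upper loop where $\varphi_A>0$. The two pieces along it bound the wedge $R\times\{\varphi\ge0\}$. The flow enters this wedge through the horizontal piece because $r>0$. It also enters through the vertical piece, because the directions $0\le\varphi<\varphi_A$ point into $R$. Changing the sign of $\varphi_A$, or passing to the lower loop, switches entering and leaving for both pieces at once. So the two pieces are always coherently cooriented, and these edges cancel.

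Next, the segment $\{P_1\}\times[0,\alpha]$ is an edge of two triangles. They lie over the two halves of the strand of $u$ that passes through $P_1$ in the direction $\alpha$. Together they form a smooth surface transverse to $X$, so this edge cancels. The same holds for $\{P_1\}\times[-\alpha,0]$. The remaining edges lie on $a_0$ and $A$, and their multiplicities were computed in Section~\ref{sec:geodesic}.

(2) On every piece we have $I\ge1$, because $I>1$ along $A$ and $|\varphi|\le|\varphi_A|<\pi/2$ on the triangles. Every arc of $v$ in $R$ crosses $a$ transversely, so $|I|<1$ on all of its lifts.

(3) As $\rho\to0$, the latitudes and the orbit segments in question converge to $A$ in the $C^1$ sense. Their projections stay strictly to the left of the strand of $u$ that they follow. Such a projection meets $u$ only near $P_1$, where it crosses the other strand. There the curve has height close to $\pm\alpha$, while the triangles over the other strand have heights close to the interval between $0$ and $\mp\alpha$. So the curve misses the triangles. Near $P_1$ it also misses the horizontal pieces.

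Away from $P_1$, the projection lies in $R$ exactly while it follows the lower loop. There $\varphi$ is $C^1$-close to $\varphi_A$, so it vanishes once on each passage, with negative derivative. Since $X\varphi=\tanh r<0$ at that point, the crossing is positive.
\end{proof}

Let $S_n'=\sigma_{2\pi n}\iota(S)$. It has boundary $2b_{2n}-B_n$, and the analogues of (2) and (3) hold for it. By (2), we may assume that $S$ misses $U_{B_n}$ and that $S_n'$ misses $U_A$. Put $K_n=L_n\cup a_0\cup b_{2n}$.

\begin{prop}\label{prop:omega}
If $\rho$ is small enough, there is a class $\omega\in H^1(M_n\setminus K_n;\ZZ)$ such that
\begin{enumerate}[(1)]
\item $\omega$ is positive on the positive meridian of each component of $K_n$, and
\item $\omega(\gamma)\ge0$ for every closed orbit $\gamma$ of $Y_n$ outside $K_n$, with strict inequality if $\gamma$ meets $W_A\cup W_{B_n}$.
\end{enumerate}
\end{prop}

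\begin{proof}
Define $\omega(\gamma)=h(\gamma)\cdot(S+S_n')$. By Lemma~\ref{lem:pants}(1), its value on the meridians of $a_0$ and $b_{2n}$ is $2$. By Lemmas~\ref{lem:h} and~\ref{lem:pants}, its value on the meridians of $A$ and $B_n$ is
\[(\mu+q\lambda)\cdot(S+S_n')=-1+q>0.\]
This proves (1).

For (2), Lemma~\ref{lem:h} gives $\omega(\gamma)=\bar\gamma\cdot(S+S_n')$, where $\bar\gamma$ consists of forward segments of $X$ and forward latitude arcs. To reach general position, choose a point of $\gamma$ away from the chains and the closures of the surgery annuli. Replace $\gamma$ by one period of a nearby orbit, closed up by a short arc near that point. For almost every nearby orbit, the resulting loop in $N$ avoids the edges of all pieces and has no corner on a piece. All of its crossings are then positive: those on segments of $X$ by the choice of coorientation, and those on latitude arcs by Lemma~\ref{lem:pants}(3). Hence $\omega(\gamma)\ge0$.

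Suppose now that $\gamma$ meets $W_A$. For the next $2\ell$ units of time it stays close to $A$, with $\varphi>0$ in the Fermi coordinates of $A$. So it meets neither surgery annulus during this time and is an orbit of $X$. By Lemma~\ref{lem:pants}(3), it crosses the interior of a piece of $S$. This crossing survives the perturbation, so $\omega(\gamma)>0$. The argument for $W_{B_n}$ is the same.
\end{proof}

From now on, $\rho$ is fixed so that all of the above holds for every $0\le n\le k-1$.

\section{Proof of main theorem}\label{sec:proof}

We first identify the underlying manifold, and then we count closed orbits.

\begin{lemma}\label{lem:topology}
The manifold $E$ is hyperbolic of finite volume. Each $M_n$ is homeomorphic to $M(p,q)$ and is a rational homology sphere.
\end{lemma}

\begin{proof}
The description of $u$ and $v$ in Section~\ref{sec:cover} and the proof of Lemma~\ref{lem:heights} apply equally to the complete metric on $F$, for which the apex of each triangle is ideal. The two altitudes cut each quadrilateral into four regions. Under the reflections, the regions at $0$ assemble into a once-punctured disk and the others assemble into disks. Theorem~\ref{thm:filling} therefore applies to $E$.

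The isotopy class of $u\cup v$ in $F$ is the same for all of these metrics. For each of them, the link is the graph of a real-valued height function over the two curves. At each double point, the difference of the two heights, taken in an order independent of the metric, lies in $(0,2\pi)$. This remains true after dividing the height by $k$, and the functions with this property form a convex set. Hence $(F\times\RR/2\pi k\ZZ)\setminus L_0$ is homeomorphic to $E$ by a map respecting $\mu$, $\lambda$, $\partial$, and $\mathfrak f$. Lemma~\ref{lem:h} gives $M_0\cong M(p,q)$, and Proposition~\ref{prop:same} gives $M_n\cong M_0$.

Projection to the torus identifies $H_1(N)$ with $\ZZ^2$. The torus over $b$ misses $B_0$ and meets $A$ twice with the same sign, so the meridian of $A$ is torsion in $H_1(N\setminus L_0)$. The same holds for $B_0$. Thus $H_1(N\setminus L_0;\QQ)=\QQ^2$. The two filling slopes have classes $(2q,0)$ and $(0,2q)$, so $H_1(M_0;\QQ)=0$.
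\end{proof}

The next lemma says that a chain of Birkhoff annuli cannot leave the string $d_0,\dots,d_{2n}$.

\begin{lemma}\label{lem:step}
Let $1\le n\le k-1$ and $0\le j\le2n$. Suppose that a Birkhoff annulus $\cA$ of $Y_n$ has boundary loops $d_j$ and $\gamma$. Then $\gamma=d_i$, traversed once, for some $0\le i\le2n$.
\end{lemma}

\begin{proof}
Composing $h$ with the projection to the torus and reducing modulo $2$ gives a homomorphism $H_1(M_n\setminus L_n)\to(\ZZ/2)^2$. It kills the meridians of $L_n$, so it descends to $H_1(M_n)$. Its value is $(1,1)$ on $d_j$, hence also on $\gamma$. Its value is $(1,0)$ on every $a_i$, $(0,1)$ on every $b_i$, and $0$ on $A$ and $B_n$. So $\gamma$ covers none of these orbits. This allows us to apply Lemma~\ref{lem:link} twice.

We first determine the sign of $\cA$. Since $0$ and $2n$ are distinct modulo $2k$, Corollary~\ref{cor:pattern}(2) provides a vertical annulus $V$, over $a$ or over $b$, that is crossed by $d_j$ and misses $L_n$. It is a Birkhoff annulus of sign $-1$ for $Y_n$. Intersection with $V$ defines a class on $M_n\setminus\partial V$ that is nonnegative on closed orbits, positive on $d_j$, and equal to $-1$ on both meridians. By Lemma~\ref{lem:link}, the sign of $\cA$ cannot be $+1$.

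So $\cA$ has sign $-1$, and we apply Lemma~\ref{lem:link} to the class $\omega$ of Proposition~\ref{prop:omega}. We find that $\cA$ misses $L_n$ and that $\omega(\gamma)=0$. Thus $\gamma$ misses both surgery annuli and is a periodic loop of $X$. By Lemma~\ref{lem:h}, the annulus $h(\cA)$ yields a homotopy from $d_j^{-1}$ to $\gamma$ in $N\setminus L_n$.

Now pass to the cover $\widehat N_{d_0}$. Its only closed orbits are the circles $\widehat d_i=\{r=0,\ \varphi=i\pi\}$ for $i\in\ZZ$, and $\widehat d_i$ projects to $d_i$. Lift the homotopy so that it starts at $\widehat d_j$. It ends at a periodic loop that generates the fundamental group, that is, at some $\widehat d_i$ traversed once.

Suppose that $i<0$ or $i>2n$. The part of $\{r=0\}$ between $\widehat d_j$ and $\widehat d_i$ then contains a lift of $[d_{-1},d_0]$ or of $[d_{2n},d_{2n+1}]$. By Corollary~\ref{cor:pattern}(1), it is crossed by a component of the preimage of $L_n$. This component lies over a geodesic that crosses the core of the hyperbolic cylinder. It is therefore a properly embedded line meeting $\{r=0\}$ exactly once, transversely. The lifted homotopy misses this line. So the homotopy and the part of $\{r=0\}$ form a $2$-cycle whose intersection number with the line is $\pm1$. This contradicts $H_2(\widehat N_{d_0})=0$, and we conclude that $0\le i\le2n$.
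\end{proof}

\begin{corollary}\label{cor:count}
For $1\le n\le k-1$, we have $\nu(Y_n,[d_0])=2n+1$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:pattern}(1), the annuli $[d_j,d_{j+1}]$ with $0\le j<2n$ survive in $M_n$. So the $2n+1$ distinct orbits $d_0,\dots,d_{2n}$ are all freely homotopic to $d_0^{\pm1}$. Conversely, Theorem~\ref{thm:chain} joins $d_0$ to any periodic loop homotopic to $d_0^{\pm1}$ by a chain of Birkhoff annuli. By Lemma~\ref{lem:step} and induction along the chain, that loop is one of $d_0,\dots,d_{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:topology} and Thurston's Dehn surgery theorem, there is $p_0\geq3$ such that, for all $p,q\ge p_0$, the manifold $M=M_0\cong M(p,q)$ is a hyperbolic rational homology sphere of volume less than $\vol(E)$. Put
\[\xi=\xi_0,\qquad g=[d_0],\qquad X_n=\Phi_n^*Y_n\quad(1\le n\le p-2).\]
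By Lemma~\ref{lem:anosov} and Proposition~\ref{prop:same}, each $X_n$ is Anosov, has orientable stable and unstable bundles, and is supported by $\xi$. Since $\Phi_n$ is the identity on $d_0$, Corollary~\ref{cor:count} gives $\nu(X_n,g)=2n+1$. This number is finite and nonzero, so $X_n$ is not $\RR$-covered by Theorem~\ref{thm:Rcov}.

Suppose that $\phi$ is an orbit equivalence from $X_n$ to $X_m$. Then
\[2n+1=\nu(X_m,\phi_*g).\]
If $\phi$ is homotopic to the identity, this forces $n=m$. In general, it shows that $n$ is determined by $m$ and the homotopy class of $\phi$. Each orbit equivalence class therefore contains at most $C=\vol(E)/v_0$ of the flows, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The line bundle $\xi/\langle X_n\rangle$ is isomorphic to the unstable bundle by Lemma~\ref{lem:null}, so $\xi$ is orientable. Any two of its nonsingular sections differ up to homotopy by an element of $H^1(M;\ZZ)=0$.

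(2) If two of the negative contact structures were isotopic, Theorem~\ref{thm:BC} would contradict Theorem~\ref{thm:main}.

(3) A weak stable lea f is either a plane or retracts onto its unique closed orbit. So exactly $2n+1$ weak stable leaves of $X_n$ contain a loop in the class $g$, and this number is an isotopy invariant of the foliation. Finally, $\xi$ contains $X_n$ and is transverse to its weak unstable bundle. The pullbacks of $\xi$ by the time-$t$ maps of $X_n$ therefore converge uniformly to the weak stable bundle as $t\to+\infty$.
\end{proof}

\end{document}
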